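# Hahn-classical multiple orthogonal polynomials without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every $d\geqslant1$ and with no symmetry assumption, the $d$-orthogonal polynomial sequences whose derivatives are again $d$-orthogonal. They form one family with $(d+1)^2$ free parameters. We give their moments, an explicit rational recursion that produces the polynomials, and an integral representation of the orthogonality functionals. The regularity conditions are given by determinants, which we prove to be irreducible when $d\geqslant2$. It follows that the recurrence coefficients of a general member are not rational in the index. The threefold symmetric polynomials of Loureiro and Van Assche form a three-parameter part of the nine-parameter family with $d=2$.

## 1. Introduction and motivation

This paper determines all sequences of type II multiple orthogonal polynomials on the step-line whose derivatives form a sequence of the same kind.

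A sequence of monic complex polynomials $\{P_n\}_{n\geqslant0}$, with $\deg P_n=n$, is *$d$-orthogonal* if there are linear functionals $u_0,\dots,u_{d-1}$ such that $\langle u_j,x^kP_n\rangle$ is zero for $n>dk+j$ and nonzero for $n=dk+j$. By [13], this is equivalent to a recurrence relation
$$xP_n=P_{n+1}+\sum_{m=\max(0,n-d)}^{n}H_{n,m}P_m,\qquad \gamma_n:=H_{n,n-d}\neq0\quad(n\geqslant d).\tag{1.1}$$
The sequence is *Hahn-classical* if the polynomials $Q_n=P_{n+1}'/(n+1)$ are $d$-orthogonal as well. For $d=1$ one obtains the Hermite, Laguerre, Jacobi and Bessel polynomials.

For $d\geqslant2$, complete lists have been available only under the symmetry $P_n(\omega x)=\omega^nP_n(x)$, with $\omega=e^{2\pi i/(d+1)}$. For $d=2$, Douak and Maroni [3] found four symmetric families. Loureiro and Van Assche [11] characterized them by their recurrence coefficients, a differential equation and weights on a three-star. Ben Cheikh and Ben Romdhane [1] treated the symmetric case for general $d$.

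Without symmetry, Douak and Maroni [4] proved that a vector of functionals, assumed to be regular, is Hahn-classical exactly when it satisfies a matrix Pearson equation. Saib [16] showed that the Hahn property passes to all derivatives, and Boukhemis and Zerouki [2] derived a third order differential equation for $d=2$. Particular non-symmetric families appear in [5, 9, 10, 14]. The question of finding all of them is raised in [16].

After the preparations of Section 2, we answer this question in Section 3.

- A Hahn-classical sequence is determined by $P_1,\dots,P_{d+1}$ and a triangular $d\times d$ matrix. These data can be prescribed freely outside an explicit countable union of hypersurfaces (Theorem 3.2).
- Differentiation acts on the data by an explicit rational map, whose iterates give the polynomials (Propositions 3.3 and 3.6).
- For $d\geqslant2$ the regularity conditions are irreducible and have unbounded degree. So a list of rational formulas like the one in [11] cannot exist in general (Theorem 3.4 and Corollary 3.5).
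- The functionals always have an integral representation by solutions of one differential system (Theorem 3.7).

We then recover the symmetric families and relate the generic case to the sixth Painlevé equation. We make no claim about positivity of the weights or the location of zeros without symmetry.

Our starting point, Theorem 3.1, is a linear-pencil form of the Pearson characterization of [4], and we reprove it. The induction in Theorem 3.4 follows a method used for tau functions of discrete integrable equations [8]. The general link between Hermite–Padé approximation and Schlesinger transformations is developed in [6, 12].

## 2. $d$-orthogonal polynomial sequences

For a linear functional $u$ on polynomials, put $\langle xu,p\rangle=\langle u,xp\rangle$ and $\langle u',p\rangle=-\langle u,p'\rangle$. The map $u\mapsto u'$ is injective, and its image consists of the functionals that annihilate $1$.

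The *dual sequence* $\{u_n\}$ of a monic sequence $\{P_n\}$ is defined by $\langle u_n,P_m\rangle=\delta_{n,m}$. We write $F_n=\operatorname{span}(u_0,\dots,u_n)$. This is the space of functionals that annihilate every $P_m$ with $m>n$.

**Lemma 2.1.**

(a) *$\{P_n\}$ is $d$-orthogonal if and only if $xu_m\in F_{m+d}\setminus F_{m+d-1}$ for all $m\geqslant0$. In that case $xu_m\equiv\gamma_{m+d}u_{m+d}\pmod{F_{m+d-1}}$.*

(b) *Given functionals $f_0,f_1,\dots$, let $\Delta_n=\det(\langle f_m,x^l\rangle)_{0\leqslant m,l\leqslant n}$ and $\Delta_{-1}=1$. There is a monic sequence with $F_n=\operatorname{span}(f_0,\dots,f_n)$ for all $n$ if and only if all $\Delta_n\neq0$. It is unique, and $f_n\equiv(\Delta_n/\Delta_{n-1})u_n\pmod{F_{n-1}}$.*

(c) *The dual sequence $\{v_n\}$ of $\{Q_n\}$ satisfies $v_n'=-(n+1)u_{n+1}$. Hence differentiation maps $\operatorname{span}(v_0,\dots,v_{n-1})$ onto $\{u\in F_n:\langle u,1\rangle=0\}$.*

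*Proof.* For (a), note that $\langle xu_m,P_n\rangle$ is the coefficient of $P_m$ in $xP_n$.

In (b), necessity holds because $(\langle u_m,x^l\rangle)$ is unitriangular. Conversely, the conditions $\langle f_m,P_n\rangle=0$ for $m<n$ determine $P_n$, and Cramer's rule gives $\langle f_n,P_n\rangle=\Delta_n/\Delta_{n-1}$.

For (c), evaluate both sides on the $P_m$. ∎

Matrices of size $d+1$ are indexed by $0,\dots,d$, and $e_0,\dots,e_d$ is the standard basis. Let $N=\operatorname{diag}(0,1,\dots,1)$.

**Definition 2.2.** A *pair* $(E,T)$ consists of an arbitrary matrix $T$ of size $d+1$ and a matrix $E=\operatorname{diag}(1,K)$. Here $K$ is lower triangular of size $d$, and its diagonal $\kappa=(\kappa_1,\dots,\kappa_d)$ satisfies
$$\kappa_i\notin\{1,\tfrac12,\tfrac13,\dots\},\qquad 1\leqslant i\leqslant d.\tag{2.1}$$

Put $\Phi=xE-T$. There is exactly one column of functionals $U=(U_0,\dots,U_d)^{\mathsf T}$ with
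$$(\Phi U)'+NU=0,\qquad\langle U,1\rangle=e_0.\tag{2.2}$$
Indeed, testing (2.2) on $x^k$ shows that it is equivalent to the following recursion for $m_k=\langle U,x^k\rangle$:
$$m_0=e_0,\qquad m_k=k(kE-N)^{-1}Tm_{k-1}.\tag{2.3}$$

The column $V=\Phi U$ satisfies $V_0=0$ and $V_i'=-U_i$ for $i\geqslant1$. We set
$$f_0=U_0,\qquad f_{dk+i}=x^kU_i,\qquad g_{dk+i}=x^kV_i\qquad(k\geqslant0,\ 1\leqslant i\leqslant d),$$
and $\mathcal F_n=\operatorname{span}(f_0,\dots,f_n)$, $\mathcal G_n=\operatorname{span}(g_1,\dots,g_n)$.

From now on $\Delta_n=\Delta_n(E,T)$ is the determinant of Lemma 2.1(b) for these $f_m$. For fixed $\kappa$, (2.3) shows that it is a polynomial in the entries of $T$ and the entries of $K$ below the diagonal. It is homogeneous in $T$ of degree
$$\delta_n=\sum_{m=1}^n\Big(m+\Big\lfloor\frac{m-1}{d}\Big\rfloor\Big)\sim\frac{d+1}{2d}\,n^2 .$$
In particular $\Delta_0=1$ and $\Delta_1=T_{10}/(\kappa_1-1)$. We call the pair *regular* if $T_{0d}\neq0$ and all $\Delta_n\neq0$.

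A *gauge transformation* conjugates $E$ and $T$ by $G=\operatorname{diag}(1,G_1)$, with $G_1$ invertible and lower triangular. It replaces $U$ by $GU$. So it preserves $\kappa$ and the spaces $\mathcal F_n$, and multiplies $\Delta_n$ by a monomial in the diagonal entries of $G$.

**Lemma 2.3.** *For $n=dk+i$ with $k\geqslant0$ and $1\leqslant i\leqslant d$,*
$$g_n\equiv\kappa_if_{n+d}\pmod{\mathcal F_{n+d-1}},\qquad g_n'\equiv(k\kappa_i-1)f_n\pmod{\mathcal F_{n-1}}.\tag{2.4}$$
*Consequently, differentiation maps $\mathcal G_n$ onto $\{u\in\mathcal F_n:\langle u,1\rangle=0\}$, and*
$$\Delta_n=c_n\det(\langle g_m,x^l\rangle)_{1\leqslant m\leqslant n,\ 0\leqslant l<n},\tag{2.5}$$
*where $c_n\neq0$ depends only on $n$ and $\kappa$.*

*Proof.* We have $xf_m=f_{m+d}$ for $m\geqslant1$, while $V_0=0$ means $xf_0=\sum_jT_{0j}f_j$. Thus $x\mathcal F_m\subset\mathcal F_{m+d}$. Multiplying
$$V_i=\sum_{j=1}^iE_{ij}\,xU_j-\sum_{j=0}^dT_{ij}U_j\tag{2.6}$$
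by $x^k$ gives the first congruence. The second follows from $g_n'=kx^{k-1}V_i-f_n$. Neither uses (2.1).

By (2.1), the passage from $f_0,\dots,f_n$ to $f_0,g_1',\dots,g_n'$ is triangular with nonzero diagonal. Since $\langle f_0,1\rangle=1$ and $\langle g_m',x^l\rangle=-l\langle g_m,x^{l-1}\rangle$, both consequences follow. ∎

## 3. Hahn-classical $d$-orthogonal polynomial sequences

**Theorem 3.1.** *For a monic sequence $\{P_n\}$ the following statements are equivalent:*

(a) *$\{P_n\}$ is $d$-orthogonal and Hahn-classical;*

(b) *there is a regular pair with $F_n=\mathcal F_n$ for all $n$.*

*Exactly one such pair, the normalized pair, has $U_j=u_j$ for $0\leqslant j\leqslant d$. For any pair in (b),*
$$\gamma_n=\frac{\Delta_n\,\Delta_{n-d-1}}{\Delta_{n-1}\,\Delta_{n-d}},\qquad n>d.\tag{3.1}$$

*Proof.* Assume (b). We have $xf_0\equiv T_{0d}f_d\pmod{\mathcal F_{d-1}}$ and $xf_m=f_{m+d}$ for $m\geqslant1$. Lemma 2.1(a) and (b) then give $d$-orthogonality and (3.1). Lemmas 2.1(c) and 2.3 give $\operatorname{span}(v_0,\dots,v_{n-1})=\mathcal G_n$. As $xg_m=g_{m+d}$, the sequence $\{Q_n\}$ is $d$-orthogonal too.

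Assume (a). Put $U_j=u_j$, $V_0=0$ and $V_i=v_{i-1}/i$ for $1\leqslant i\leqslant d$, so that $V_i'=-U_i$. The expansion $xu_0=\sum_jT_{0j}u_j$ defines row $0$ of $T$, with $T_{0d}=\gamma_d\neq0$. Define $f_n$ and $g_n$ as in Section 2. By Lemma 2.1(a), $f_0,\dots,f_n$ is a basis of $F_n$, and $g_1,\dots,g_n$ is a basis of $\operatorname{span}(v_0,\dots,v_{n-1})$. Hence
$$g_n'\in F_n\setminus F_{n-1}.$$
In particular $V_i=g_{i+d}'+xU_i$ lies in $F_{i+d}$, so it has a unique expansion (2.6). This defines $E$ and $T$ and proves the uniqueness assertion. Finally, $g_n'\notin F_{n-1}$ and (2.4) imply (2.1). ∎

Theorem 3.1 does not say which pairs are normalized or whether regular pairs are plentiful. The next result settles both points.

Let $p_0=1,p_1,\dots,p_{d+1}$ be any monic polynomials with $\deg p_k=k$. For $\deg p\leqslant d+1$, let $\pi_j(p)$ be the coefficient of $p_j$ in $p$. Given $E=\operatorname{diag}(1,K)$, define
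$$T_{ik}=\sum_{j=0}^dE_{ij}\,\pi_j(xp_k)-N_{ii}\,\pi_i\Big(\int_0^xp_k(t)\,dt\Big),\qquad0\leqslant i,k\leqslant d.\tag{3.2}$$
The data $(p_1,\dots,p_{d+1};K)$ have $\frac{(d+1)(d+2)}2+\frac{d(d+1)}2=(d+1)^2$ coordinates.

**Theorem 3.2.** *The Hahn-classical $d$-orthogonal sequences correspond bijectively to the data $(p_1,\dots,p_{d+1};K)$ that satisfy (2.1) and*
$$T_{0d}\neq0,\qquad\Delta_n(E,T)\neq0\quad(n>d),\tag{3.3}$$
*with $T$ given by (3.2). The sequence attached to such data has $P_k=p_k$ for $k\leqslant d+1$, and $(E,T)$ is its normalized pair.*

*For every $K$ satisfying (2.1), each expression in (3.3) is a nonzero polynomial in the coefficients of $p_1,\dots,p_{d+1}$. In particular, almost every choice of these polynomials is allowed.*

*Proof.* Take any data satisfying (2.1), and let $\pi=(\pi_0,\dots,\pi_d)^{\mathsf T}$. Formula (3.2) says precisely that
$$E\,\pi(xp')-T\,\pi(p')=N\,\pi(p)\qquad\text{whenever }\deg p\leqslant d+1.$$
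So the vectors $\pi(x^k)$ obey (2.3) for $k\leqslant d+1$. Hence $\langle U_j,p_k\rangle=\delta_{j,k}$ for $j\leqslant d$ and $k\leqslant d+1$, and $\Delta_0=\dots=\Delta_d=1$.

Under (3.3) the pair is therefore regular, and it defines a Hahn-classical sequence by Lemma 2.1(b) and Theorem 3.1. The relations $\langle U_j,p_k\rangle=\delta_{j,k}$ give $P_k=p_k$ and $U_j=u_j$.

Conversely, take the normalized pair of a Hahn-classical sequence. Testing (2.2) on a primitive of $P_k$ gives (3.2) with $p_k=P_k$. This proves the bijection.

For the last assertion take $p_k=x^k$ for $k\leqslant d$ and $p_{d+1}=x^{d+1}-\gamma$. Then $T_{0d}=\gamma$. Write $\Delta_n(K,\gamma)$ for the determinant. Let $D=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^d)$ and $K_\varepsilon=(\varepsilon^{i-j}K_{ij})$. By (3.2), the pair of $(K_\varepsilon,\varepsilon^{-d-1}\gamma)$ is $(DED^{-1},\varepsilon^{-1}DTD^{-1})$.

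If $\Delta_n(K,\cdot)$ vanished identically, so would $\Delta_n(K_\varepsilon,\cdot)$. Letting $\varepsilon\to0$, so would $\Delta_n(\operatorname{diag}\kappa,\cdot)$. This contradicts Proposition 3.8 below, whose proof does not use the present assertion. ∎

We next compute the action of differentiation on pairs. Let $\mathcal A_\kappa$ be the affine space of pairs with a given $\kappa$. Consider its affine subspaces
$$\mathcal S^+_\kappa=\{T_{10}=\kappa_1-1,\ \ T_{i0}=E_{i1}\ (2\leqslant i\leqslant d)\},$$
$$\mathcal S^-_\kappa=\{T_{0d}=1,\ \ T_{0j}=0\ (1\leqslant j<d)\}.$$
The first is the set where $m_1=T_{00}e_0+e_1$.

A pair with $T_{10}\neq0$ is moved into $\mathcal S^+_\kappa$ by a unique gauge transformation whose block $G_1$ differs from the identity only in its first column. A pair with $T_{0d}\neq0$ is moved into $\mathcal S^-_\kappa$ by a unique one whose block differs from the identity only in its last row. This gives isomorphisms of varieties
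$$\begin{aligned}\{T_{10}\neq0\}&\cong\mathbb C^*\times\mathbb C^{d-1}\times\mathcal S^+_\kappa,\\ \{T_{0d}\neq0\}&\cong\mathbb C^*\times\mathbb C^{d-1}\times\mathcal S^-_\kappa.\end{aligned}\tag{3.4}$$
Under each of them, $\Delta_n$ is a power of the first coordinate times the restriction of $\Delta_n$ to the last factor.

For $(E,T)\in\mathcal S^+_\kappa$ and a column $X=(X_0,\dots,X_d)^{\mathsf T}$, put
$$\vartheta=1-\kappa_1,\qquad\beta=\frac{\vartheta T_{00}-T_{11}}{1-2\kappa_1},\qquad L=\frac1\vartheta\Big(X_d+\beta X_0-\sum_{j=1}^dT_{1j}X_{j-1}\Big).$$
Define $\widetilde\Phi=x\widetilde E-\widetilde T$ by
$$\begin{aligned}
(\widetilde\Phi X)_0&=(x-\beta)X_0-X_d,\\
(\widetilde\Phi X)_{i-1}&=x\sum_{j=2}^iE_{ij}X_{j-1}+E_{i1}L-\sum_{j=1}^dT_{ij}X_{j-1}\qquad(2\leqslant i\leqslant d),\\
(\widetilde\Phi X)_d&=\frac x\vartheta\Big(\kappa_1X_d-\sum_{j=2}^dT_{1j}X_{j-1}\Big)+\beta^2X_0+\beta X_d-T_{00}L+\sum_{j=1}^dT_{0j}X_{j-1}.
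\end{aligned}\tag{3.5}$$
Then $\widetilde E=\operatorname{diag}(1,\widetilde K)$, where $\widetilde K$ is lower triangular with diagonal $(\kappa_2,\dots,\kappa_d,\kappa_1/\vartheta)$. Set
$$(E^*,T^*)=(C\widetilde E,C\widetilde T),\qquad C=\operatorname{diag}\big(1,(I-\widetilde K)^{-1}\big).$$
This is a pair, because its diagonal
$$\kappa^*=\Big(\frac{\kappa_2}{1-\kappa_2},\dots,\frac{\kappa_d}{1-\kappa_d},\frac{\kappa_1}{1-2\kappa_1}\Big)\tag{3.6}$$
again satisfies (2.1).

**Proposition 3.3.** *The map $(E,T)\mapsto(E^*,T^*)$ is a polynomial bijection $\mathcal S^+_\kappa\to\mathcal S^-_{\kappa^*}$ with polynomial inverse, and*
$$\Delta_n(E,T)=c_n\,\Delta_{n-1}(E^*,T^*),\qquad n\geqslant1.\tag{3.7}$$
*If $(E,T)$ is a regular pair for $\{P_n\}$, then $(E^*,T^*)$ is a regular pair for $\{Q_n\}$.*

*Proof.* On $\mathcal S^+_\kappa$ we have $\langle V_i,1\rangle=\langle U_i,x\rangle=\delta_{i,1}$ for $i\geqslant1$. By (2.3), $\langle V_1,x\rangle=\frac12\langle U_1,x^2\rangle=\beta$. Put
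$$U^*=\big(V_1,\dots,V_d,(x-\beta)V_1\big)^{\mathsf T},\qquad X=-(U^*)'=\big(U_1,\dots,U_d,(x-\beta)U_1-V_1\big)^{\mathsf T}.$$
Then $\langle U^*,1\rangle=e_0$. We claim that $U^*=\widetilde\Phi X$.

Row $0$ is immediate. Equation (2.6) with $i=1$ says $L=xU_1-U_0$, and then (2.6) with $i\geqslant2$ gives the middle rows. For the last row, start from $U_d^*=(x-\beta)^2X_0-(x-\beta)X_d$ and substitute
$$x^2X_0=xL+xU_0=xL+T_{00}(xX_0-L)+\sum_{j=1}^dT_{0j}X_{j-1}.$$
The coefficient of $xX_0$ becomes $(\beta-T_{11})/\vartheta+T_{00}-2\beta=0$. The remaining terms are those of (3.5).

The claim can be written as $(\widetilde\Phi U^*)'+(I-\widetilde E)U^*=0$. Multiplying by $C$ shows that $U^*$ solves (2.2) for $(E^*,T^*)$. The functionals $f^*_0,\dots,f^*_{n-1}$ of this pair arise from $g_1,\dots,g_n$ by a unitriangular transformation. Hence (2.5) gives (3.7), and $\mathcal F^*_{n-1}=\mathcal G_n$ gives the assertion about $\{Q_n\}$.

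It remains to invert the map. The diagonals are fixed, so $\widetilde K=K^*(I+K^*)^{-1}$ and $\widetilde T=C^{-1}T^*$ are polynomial in $(E^*,T^*)$. From (3.5) we read off the following, in order.

1. The entries of $\widetilde K$ below the diagonal give $E_{ij}$ for $2\leqslant j<i$, and $T_{1j}$ for $j\geqslant2$.
2. The entry $\widetilde T_{00}$ is $\beta$.
3. Rows $1,\dots,d$ of the last column of $\widetilde T$ give $E_{21},\dots,E_{d1}$ and $T_{00}$. Then $\beta$ gives $T_{11}$.
4. The other entries of these rows give $T_{ij}$ for $i\geqslant2$, $j\geqslant1$, and $T_{0j}$ for $j\geqslant1$.

Each free coordinate of $(\widetilde E,\widetilde T)$ is used once, and each unknown occurs with a nonzero constant coefficient. ∎

For $d=1$ the determinants $\Delta_n$ are products of factors of bounded degree. The situation is the opposite for every larger $d$.

**Theorem 3.4.** *Let $d\geqslant2$ and let $\kappa$ satisfy (2.1). For every $n\geqslant1$, $\Delta_n$ is an irreducible polynomial on $\mathcal A_\kappa$, of degree $\delta_n$ in $T$. In particular, (3.1) is in lowest terms.*

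*The $\Delta_n$ with $n>d$ are also irreducible and pairwise non-proportional as polynomials in the data of Theorem 3.2, with $\kappa$ fixed.*

*Proof.* We first show that $T_{10}$ does not divide $\Delta_n$ when $n\geqslant2$. Put
$$a_k(z)=\frac{k!}{(z-1)(2z-1)\cdots(kz-1)}.$$
We claim that every Hankel determinant $\det(a_{s+j+l}(\kappa_i))_{0\leqslant j,l<r}$ with $s\geqslant0$ is nonzero. After dividing row $j$ by $a_{s+j}(\kappa_i)$, its entries are $\rho_l(s+j)$, where
$$\rho_l(z)=\prod_{\nu=1}^l\frac{z+\nu}{(z+\nu)\kappa_i-1}.$$
Over their common denominator, a linear combination of $\rho_0,\dots,\rho_{r-1}$ has a numerator of degree less than $r$. So if it vanishes at $r$ points, it vanishes identically. But the $\rho_l$ are linearly independent. If $\kappa_i=0$, they are polynomials of distinct degrees. If $\kappa_i\neq0$, then by (2.1) each $\rho_l$ with $l\geqslant1$ has a pole at $1/\kappa_i-l$, which its predecessors do not have. This proves the claim.

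Now take $K$ diagonal and
$$T_{11}=t_1,\qquad T_{12}=1,\qquad T_{i0}=1,\quad T_{ii}=t_i\quad(2\leqslant i\leqslant d),$$
with all other entries of $T$ zero. In particular $T_{10}=0$. By (2.3), $U_0$ is evaluation at $0$, $\langle U_1,x\rangle=0$, and
$$\langle U_i,x^k\rangle=a_k(\kappa_i)\,t_i^{k-1}\qquad(i\geqslant2,\ k\geqslant1),$$
$$\langle U_1,x^k\rangle=\frac{\kappa_1-1}{\kappa_2-1}\,a_k(\kappa_1)\,t_1^{k-2}+\text{lower powers of }t_1\qquad(k\geqslant2).$$
Thus $\Delta_n=\det(\langle f_m,x^l\rangle)_{1\leqslant m,l\leqslant n}$.

Group the rows $x^kU_i$ according to $i$ and use Laplace's expansion. Order monomials lexicographically, with $t_1>\dots>t_d$. The largest possible monomial arises only when the rows of $U_1$ receive the highest columns, the rows of $U_2$ the next highest, and so on. Since $n\geqslant2$, the row $U_2$ is present, so the rows of $U_1$ do not receive column $1$. The coefficient of this monomial is therefore a nonzero multiple of a product of the Hankel determinants above. Hence $T_{10}\nmid\Delta_n$.

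We prove irreducibility by induction on $n$, for all $\kappa$ at once. It is clear for $\Delta_1$. Let $n\geqslant2$, and suppose that $\Delta_{n-1}$ is irreducible on $\mathcal A_{\kappa^*}$. It is not proportional to $T_{0d}$, since it is either a multiple of $T_{10}$ or of degree greater than one. So it remains prime when $T_{0d}$ is inverted.

By (3.4), its restriction to $\mathcal S^-_{\kappa^*}$ is irreducible. By Proposition 3.3, so is the restriction of $\Delta_n$ to $\mathcal S^+_\kappa$. By (3.4) again, $\Delta_n$ is prime when $T_{10}$ is inverted. It is thus a power of $T_{10}$ times an irreducible polynomial, and we have shown that the exponent is zero.

The degrees $\delta_n$ are distinct. For $d\geqslant2$ the index sets $\{n,n-d-1\}$ and $\{n-1,n-d\}$ are disjoint. So nothing cancels in (3.1).

Finally, let $\mathcal N_\kappa$ be the variety of pairs with $\langle U_j,x^k\rangle=\delta_{j,k}$ for $k\leqslant j\leqslant d$. Formula (3.2) identifies the space of data with $\mathcal N_\kappa$. The inverse map is polynomial, as it solves the unitriangular systems $\langle U_j,p_k\rangle=0$ for $j<k$. By LU factorization, $\{\Delta_1\cdots\Delta_d\neq0\}$ is the product of the gauge group and $\mathcal N_\kappa$. On this open set the $\Delta_n$ with $n>d$ remain distinct primes, and each is a unit times its restriction to $\mathcal N_\kappa$. This proves the last assertion. ∎

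**Corollary 3.5.** *Let $d\geqslant2$. Suppose that the entries of $T$ and the entries of $K$ below the diagonal are algebraically independent over $\mathbb Q(\kappa)$. Then the pair is regular. Along no arithmetic progression does $\gamma_n$ satisfy a nontrivial homogeneous linear recurrence with polynomial coefficients. In particular, along no progression is it a rational function of $n$.*

*Proof.* Let $\mathcal R$ be the polynomial ring that these entries generate over $\mathbb Q(\kappa)$. The $\Delta_n$ with $n\geqslant1$ are irreducible in $\mathcal R$, so the pair is regular.

Suppose that $\sum_{j=0}^rq_j(k)\gamma_{a(k+j)+b}=0$ for all large $k$. These are linear equations for the coefficients of the $q_j$ over the fraction field of $\mathcal R$. We may therefore take $q_j\in\mathcal R[k]$ with $q_r\neq0$.

Solve the recurrence forwards from a large $k$. Every irreducible factor of a denominator then divides either one fixed polynomial or some nonzero $q_r(k)$. So these factors have bounded degree. But $\Delta_{n-1}$ divides the denominator of $\gamma_n$, and $\delta_{n-1}\to\infty$. ∎

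The polynomials themselves are nevertheless terminating hypergeometric sums with matrix parameters.

**Proposition 3.6.** *Let $\{P_n\}$ be Hahn-classical and fix $n\geqslant0$. Let $(E,T)$ be the pair obtained from its normalized pair by $n$ applications of Proposition 3.3, each preceded by the gauge transformation into $\mathcal S^+$. Put $\Phi=xE-T$ and*
$$y(x)=\sum_{\nu=0}^n\frac{(-1)^\nu n!}{(n-\nu)!}\,x^{n-\nu}\,e_0^{\mathsf T}\,T(N+E)^{-1}\,T(N+2E)^{-1}\cdots T(N+\nu E)^{-1}.$$
*Then*
$$y'\,\Phi=y\,(N+nE),\qquad P_{n+1}=y\,\Phi\,e_0.\tag{3.8}$$
*In particular, $P_{n+1}$ satisfies a linear differential equation of order at most $d+1$, with polynomial coefficients whose degrees are bounded in terms of $d$.*

*Proof.* By (3.6), the reciprocal of a nonzero diagonal entry of $K$ has the form $1/\kappa_i-n-l$. Here $l\geqslant0$ is an integer and $\kappa_i$ belongs to the initial pair. So (2.1) makes $N+\nu E$ invertible for $1\leqslant\nu\leqslant n$. The first identity in (3.8) follows by comparing coefficients.

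Let $U$ solve (2.2) for $(E,T)$, and let $W=U^{(n)}$. Differentiating $n$ times gives $(\Phi W)'+(N+nE)W=0$. Hence $(y\Phi W)'=0$, and so $y\Phi W=0$. By Lemma 2.1(c), $W_0$ is a nonzero multiple of $u_n$, and $W_1,\dots,W_d$ lie in $\operatorname{span}(u_{n+1},\dots,u_{n+d})$. Therefore $qu_n$ is a polynomial combination of $u_{n+1},\dots,u_{n+d}$, where $q=y\Phi e_0$ is monic of degree $n+1$.

On the other hand, expand both sides of $\sum_{m\leqslant n}(xP_m)u_m=\sum_{m\leqslant n}P_m(xu_m)$ by means of (1.1). With $H_{k,m}=0$ for $k-m>d$, this yields
$$P_{n+1}u_n=\sum_{k=n+1}^{n+d}B_ku_k,\qquad B_k=\sum_{m\leqslant n}H_{k,m}P_m .$$
The polynomials $P_{n+1},B_{n+1},\dots,B_{n+d}$ have no common zero. At such a zero, $P_{n+1},P_n,\dots,P_{\max(0,n+1-d)}$ would all vanish, and (1.1) would force $P_0$ to vanish.

By Lemma 2.1(a), $u_{n+1},\dots,u_{n+d}$ are independent over $\mathbb C[x]$. Comparing the two relations shows that $P_{n+1}$ divides every $qB_k$. Hence it divides $q$, and $q=P_{n+1}$. The scalar equation follows from (3.8) by elimination. ∎

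Only the $d+2$ leading coefficients of the polynomials are needed to compute the $H_{n,m}$. Thus iterating (3.5) generates all the recurrence coefficients.

We turn to the weights, which are column solutions of the ordinary differential system
$$(\Phi Y)'+NY=0.\tag{3.9}$$

**Theorem 3.7.** *Let $(E,T)$ be a regular pair. Then $\det\Phi\not\equiv0$. Let $R>0$ exceed the moduli of its zeros.*

(a) *There are points $z_1,\dots,z_r=z_0$ in counterclockwise order on $|x|=R$, and solutions $Y_1,\dots,Y_r$ of (3.9), such that for every polynomial $p$*
$$\langle U,p\rangle=\frac1{2\pi i}\sum_{j=1}^r\Big(\int_{z_{j-1}}^{z_j}p\,Y_j\,dx+\int_{z_j}^{z_j\infty}p\,(Y_j-Y_{j+1})\,dx\Big).\tag{3.10}$$
*Here $Y_{r+1}=Y_1$, and the integrals run along arcs of the circle and along rays, respectively.*

(b) *If $E$ is invertible, every $Y_j$ can be taken to be $Y=\sum_km_kx^{-k-1}$, and the rays disappear.*

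(c) *Suppose moreover that $E^{-1}T$ has distinct eigenvalues $t_0,\dots,t_d$, with spectral projections $\Pi_j$, and that every $\theta_j=\operatorname{tr}(\Pi_jE^{-1}N)$ has negative real part. For any point $c$ from which the $t_j$ are seen in distinct directions,*
$$\langle U,p\rangle=\frac1{2\pi i}\sum_{j=0}^d\int_c^{t_j}p\,(Y_--Y_+)\,dx .$$
*Here $Y_+$ and $Y_-$ are the left and right boundary values of $Y$, continued to the complement of the star $\bigcup_j[c,t_j]$.*

*Proof.* Suppose that a polynomial row $h$ satisfies $h\Phi=0$. Then $\sum_{i\geqslant1}h_iV_i=0$. The $g_n$ are linearly independent, so $h_i=0$ for $i\geqslant1$, and then $h_0=0$. Hence $\det\Phi\not\equiv0$.

By (2.3), the series $\sum m_kx^{-k-1}$ is a formal solution of (3.9). We use the main asymptotic existence theorem [15, Chapter 7]. It states that, for a linear system meromorphic at infinity, a formal power series solution in $1/x$ is the asymptotic expansion of a holomorphic solution in a sufficiently narrow sector around any given direction.

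Cover all directions by finitely many such sectors, and choose the rays in their overlaps. Continue the solutions $Y_j$ inwards to $|x|=R$. The differences $Y_j-Y_{j+1}$ decay faster than any power along the rays. By Cauchy's theorem, the right side of (3.10) does not change when $R$ increases. For $p=x^k$ it tends to $m_k$ as $R\to\infty$. This is the usual Cauchy–Heine argument, and it proves (a).

If $E$ is invertible, then $m_k=(E-N/k)^{-1}Tm_{k-1}$ grows at most geometrically. So the series converges near infinity, and (3.9) continues it to $|x|\geqslant R$. This gives (b).

In (c), the complement of the star in the sphere is simply connected, so $Y$ is single-valued there. At $t_j$ the system has a simple pole with residue $-\Pi_j(E^{-1}N+I)$, whose eigenvalues are $0$ and $-\theta_j-1$. Hence $Y=O(|x-t_j|^{-\sigma})$ for some $\sigma<1$, and the circle can be contracted onto the star. ∎

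According to which $\kappa_i$ vanish, the Hahn-classical sequences fall into $2^d$ classes. By Theorem 3.2 all are nonempty, and a class with $s$ vanishing $\kappa_i$ has $(d+1)^2-s$ parameters. For $d=2$, the numbers $\vartheta_1,\vartheta_2$ of [11] are $1-\kappa_1$ and $1-\kappa_2$. The four cases of that paper extend as follows, where parameters are counted without identifying affinely equivalent sequences.

| Case | Condition | Parameters with symmetry | Parameters in general |
|---|---|---|---|
| A | $\kappa_1=\kappa_2=0$ | 1 | 7 |
| B₁ | $\kappa_1\neq0,\ \kappa_2=0$ | 2 | 8 |
| B₂ | $\kappa_1=0,\ \kappa_2\neq0$ | 2 | 8 |
| C | $\kappa_1\kappa_2\neq0$ | 3 | 9 |

### 3.1. The symmetric case

Say that a functional has *type $j$* if it annihilates $x^l$ whenever $l\not\equiv j\pmod{d+1}$. For a symmetric Hahn-classical sequence, $u_j$ has type $j$ and $V_i$ has type $i-1$. So (2.6) forces its data to be
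$$K=\operatorname{diag}\kappa,\qquad p_k=x^k\quad(k\leqslant d),\qquad p_{d+1}=x^{d+1}-\gamma.\tag{3.11}$$
The following proposition recovers the families of [1, 3, 11] and completes the proof of Theorem 3.2. Extend $\kappa$ by $\kappa_{dk+i}=\kappa_i/(1-k\kappa_i)$. None of these numbers lies in $\{1,\frac12,\frac13,\dots\}$.

**Proposition 3.8.** *If $\gamma\neq0$ and (2.1) holds, the pair of the data (3.11) is regular. With $s_0=\gamma$, one has for $m\geqslant1$*
$$s_m=\frac{(m+d+1)(1-m\kappa_m)}{m\,(1-(m+d+1)\kappa_m)}\,s_{m-1},\qquad\gamma_{m+d}=\frac{(d+1)\,s_{m-1}}{m\,(1-(m+d+1)\kappa_m)}.$$

*Proof.* The only nonzero entries of $T$ are $T_{0d}=\gamma$ and $T_{i,i-1}=\kappa_i-1/i$. By (2.3), $f_n$ has type $n$. We know that $\Delta_0=\dots=\Delta_d=1$.

Suppose that $\Delta_0,\dots,\Delta_{m+d-1}$ are nonzero, where $m\geqslant1$. For $j<m+d$, let $u_j$ be the unique element of $\mathcal F_j$ with $\langle u_j,x^l\rangle=\delta_{j,l}$ for $l\leqslant j$. It has type $j$. Put $s_j=\langle u_j,x^{j+d+1}\rangle$, so that $s_0=\gamma$. Suppose also that $s_{m-1}\neq0$.

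Define $w$ by $w'=-u_m$. By Lemma 2.3, $w-\kappa_mxu_m$ lies in $\mathcal F_{m+d-1}$. It has type $m-1$ and annihilates $x^l$ for $l<m-1$, so it is a multiple of $u_{m-1}$. Evaluation at $x^{m-1}$ gives
$$w=\kappa_mxu_m+\Big(\frac1m-\kappa_m\Big)u_{m-1}.$$
Evaluation at $x^{m+d}$ gives the formula for $s_m$, so $s_m\neq0$.

The functional $xu_m-u_{m-1}\in\mathcal F_{m+d}$ annihilates $x^l$ for $l<m+d$. Its value at $x^{m+d}$ is $s_m-s_{m-1}$, which is the stated nonzero expression for $\gamma_{m+d}$. Hence $\Delta_{m+d}\neq0$, and the induction continues. ∎

### 3.2. The case of invertible $E$

This is the generic class, and for $d=2$ it is Case C. With $A=E^{-1}N$ and $M=E^{-1}T$, equation (2.2) reads
$$\big((x-M)U\big)'+AU=0.\tag{3.12}$$
Here the recursion (3.5) takes a much shorter form.

**Proposition 3.9.** *Let $(E,T)$ be a regular pair with $E$ invertible. Put $b=1/\kappa_1$ and $J=e_0e_1^{\mathsf T}$. Up to simultaneous conjugation, the matrices in (3.12) for the sequence of derivatives are $M$ and*
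$$A^\sharp=A-I+\frac{1-b}{M_{10}}\,(MJ-JM).\tag{3.13}$$

*Proof.* Let $\eta=(1-b)/M_{10}=1/\langle V_1,1\rangle$ and $X=U-\eta V_1e_0$. We have $(A^\sharp+I)e_0=(b-1)e_0$ and $e_1^{\mathsf T}(x-M)U=bV_1$. Therefore
$$\big((x-M)X\big)'+(A^\sharp+I)X=\eta\,\big(e_1^{\mathsf T}(x-M)U-bV_1\big)e_0=0 .$$
Since $\kappa_1\neq0$, the components of $X$ form a basis of $\operatorname{span}(u_1,\dots,u_{d+1})$. The column $Z$ with $Z'=-X$ thus equals $SU^*$ for an invertible constant matrix $S$. It solves (3.12) with $A^\sharp$ in place of $A$, because the derivative of that equation is, up to sign, the identity just proved.

It remains to see that $U^*$ satisfies only one system of the form (3.12). A row of the difference of two such systems reads $(hU^*)'=kU^*$, with constant rows $h$ and $k$. Evaluation at $1$ gives $k_0=0$, and so $hU^*=-\sum_{i\geqslant1}k_iV_i^*$. As $E^*$ is invertible, $V_1^*,\dots,V_d^*$ are independent modulo $\mathcal F_d^*$. Hence $k=h=0$. ∎

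**Remark 3.10.** Suppose that $M$ has distinct eigenvalues. By (3.13), differentiation fixes the points $t_j$ and lowers every $\theta_j$ by one. So the star representation of Theorem 3.7(c) applies to all sufficiently high derivatives. In Case C of [11], the $t_j$ are the cube roots of unity and $-\theta_j-1=(\mu+\rho-1)/3$, which is the exponent of the weights found there.

The column $(V_1,\dots,V_d)^{\mathsf T}$ satisfies a Fuchsian system with singularities among $t_0,\dots,t_d,\infty$. Passing to the sequence of derivatives multiplies this column by a polynomial matrix, which is a Schlesinger transformation. For $d=2$ the system is $2\times2$ with four singular points, and is the linear problem of the sixth Painlevé equation [7]. This interpretation is not used in the proofs.

## References

1. Y. Ben Cheikh and N. Ben Romdhane, On $d$-symmetric classical $d$-orthogonal polynomials, *J. Comput. Appl. Math.* 236 (2011), 85–93.
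2. A. Boukhemis and E. Zerouki, Classical 2-orthogonal polynomials and differential equations, *Int. J. Math. Math. Sci.* (2006), Article 12640.
3. K. Douak and P. Maroni, Les polynômes orthogonaux "classiques" de dimension deux, *Analysis* 12 (1992), 71–107.
4. K. Douak and P. Maroni, Une caractérisation des polynômes $d$-orthogonaux "classiques", *J. Approx. Theory* 82 (1995), 177–204.
5. K. Douak and P. Maroni, On a new class of 2-orthogonal polynomials, I: the recurrence relations and some properties, *Integral Transforms Spec. Funct.*, doi:10.1080/10652469.2020.1811702.
6. M. Ishikawa, T. Mano and T. Tsuda, Determinant structure for tau-function of holonomic deformation of linear differential equations, arXiv:1706.08373.
7. M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, *Physica D* 2 (1981), 407–448.
8. M. Kanki, J. Mada, T. Mase and T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, *J. Phys. A* 47 (2014), 465204.
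9. H. Lima, Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series, arXiv:2208.03539.
10. H. Lima and A. Loureiro, Multiple orthogonal polynomials associated with confluent hypergeometric functions, arXiv:2001.06820; Multiple orthogonal polynomials with respect to Gauss' hypergeometric function, arXiv:2012.13913.
11. A. F. Loureiro and W. Van Assche, Threefold symmetric Hahn-classical multiple orthogonal polynomials, arXiv:1901.01121.
12. T. Mano and T. Tsuda, Hermite–Padé approximation, isomonodromic deformation and hypergeometric integral, arXiv:1502.06695.
13. P. Maroni, L'orthogonalité et les récurrences de polynômes d'ordre supérieur à deux, *Ann. Fac. Sci. Toulouse Math.* 10 (1989), 105–139.
14. T. A. Mesquita, About the (Hahn) classical character of 2-orthogonal solutions of two families of differential equations of third order, arXiv:2106.13046.
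15. M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
16. A. Saib, Some new perspectives on $d$-orthogonal polynomials, arXiv:1605.00049.
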